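# A short proof of cut-free completeness for classical Kripke models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilik, Lee and Herbelin proved constructively that the sequent calculus $\mathrm{LK}_{\mu\tilde\mu}$ is sound and cut-free complete for their classical Kripke models. We give a shorter constructive proof for the same calculus, the same models and the same universal model. Two identities between sets of worlds reduce completeness to an induction with one uniform step, which uses the induction hypothesis only at the given world.

## 1. The theorem and previous work

The definitions are recalled in Section 2, and $\mathcal U$ denotes the universal model. The main theorem of Ilik, Lee and Herbelin [8] is part (a) below. We also prove its companions (b)–(e). In the arXiv version of [8], the five parts are Theorem 17, Corollaries 18 and 19, Theorem 15 and Corollary 21.

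**Theorem.** The following hold constructively. Except in (d), $A$ is a sentence and $\Gamma,\Delta$ consist of sentences.

- **(a) Cut-free completeness for $\mathcal U$.** If the world $(\Gamma,\Delta)$ of $\mathcal U$ forces $A$, then $\Gamma\vdash A\mid\Delta$ has a cut-free derivation. If it refutes $A$, then $\Gamma\mid A\vdash\Delta$ has one.
- **(b) Reflection.** The world $(\Gamma,\Delta)$ forces every member of $\Gamma$ and refutes every member of $\Delta$.
- **(c) Completeness.** If, in every model, every world that forces $\Gamma$ and refutes $\Delta$ also forces $A$, then $\Gamma\vdash A\mid\Delta$ has a cut-free derivation.
- **(d) Soundness.** Let a world $w$ of any model force $\Gamma$ and refute $\Delta$, under an assignment of the variables in $D(w)$. If $\Gamma\vdash\Delta$, $\Gamma\vdash A\mid\Delta$ or $\Gamma\mid A\vdash\Delta$ is derivable, then $w$ respectively explodes, forces $A$ or refutes $A$ under that assignment.
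- **(e) Cut elimination.** If $\Gamma\vdash\Delta$ is derivable, then it has a cut-free derivation.

### Previous proofs

The proof of (a) in [8] is the simplest I know in the literature. It treats each connective separately on each side of the sequent. In most cases it passes to a specially chosen larger world and proves an instance of reflection there.

This interleaving of completeness and reflection is standard. It occurs in the intuitionistic completeness proofs of C. Coquand [3], Herbelin and Lee [6] and Ilik [7]. It also occurs in Okada's method [9], which proves cut-free completeness for Girard's phase semantics [5]. A recent account [11, §2] points to implication as the case that needs the simultaneous induction. In Okada's argument for one-sided classical linear logic, reflection follows from the induction hypothesis, but is still used for multiplicative disjunction.

Avigad [2] and Arai [1] give related algebraic proofs of classical cut elimination. These works, like those in the previous paragraph, concern other calculi and models than (a) does.

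### What is new

The contribution is a proof of (a) that does not use reflection and needs no semantic lemmas about individual connectives. It rests on two identities.

1. In every model, the worlds that force (or refute) a compound sentence form the biorthogonal closure of the worlds where all, or some, of its parts hold (Lemma 2).
2. In $\mathcal U$, the worlds that derive a given sentence without cut form a closed set (Lemma 3).

The closure can therefore be dropped, and it remains only to apply an introduction rule. Implication follows the same pattern: we read "$B\to C$ is forced" as the closure of "$B$ is refuted or $C$ is forced". So we never have to construct a world that forces $B$. The first identity also gives soundness.

The tools are known. Closed sets of provable contexts come from Girard and Okada, and signed formulas with their two types come from Smullyan [10]. No cited result is used in the proofs.

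## 2. Definitions

These are the definitions of [8], written with signs. The language is first-order, with $\top,\bot,\wedge,\vee,\to,\forall,\exists$ and infinitely many constants. Formulas are taken up to renaming of bound variables. The letter $X$ denotes an atomic formula. All other formulas, including $\top$ and $\bot$, are *compound*.

### The calculus

A *signed formula* $a$ is $+A$ or $-A$, and $\bar a$ is $a$ with the opposite sign. We identify a pair $(\Gamma,\Delta)$ of finite contexts with the set
$$s=\{+A:A\in\Gamma\}\cup\{-A:A\in\Delta\}.$$
Lists would serve equally well, since Lemma 1 makes order and repetition irrelevant. The three kinds of sequent
$$\Gamma\vdash\Delta,\qquad \Gamma\vdash A\mid\Delta,\qquad \Gamma\mid A\vdash\Delta$$
are written $s\rhd\bullet$, $\ s\rhd +A$ and $s\rhd -A$. The letter $e$ stands for a signed formula or $\bullet$.

Each compound signed formula is *conjunctive* or *disjunctive*, and has the *parts* shown below, where $t$ ranges over terms.

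| conjunctive | parts | disjunctive | parts |
|---|---|---|---|
| $+\top$ | none | $-\top$ | none |
| $-\bot$ | none | $+\bot$ | none |
| $+(B\wedge C)$ | $+B,\ +C$ | $-(B\wedge C)$ | $-B,\ -C$ |
| $-(B\vee C)$ | $-B,\ -C$ | $+(B\vee C)$ | $+B,\ +C$ |
| $-(B\to C)$ | $+B,\ -C$ | $+(B\to C)$ | $-B,\ +C$ |
| $+\forall x\,B(x)$ | $+B(t)$ | $-\forall x\,B(x)$ | $-B(t)$ |
| $-\exists x\,B(x)$ | $-B(t)$ | $+\exists x\,B(x)$ | $+B(t)$ |

Thus $a$ and $\bar a$ have opposite types and opposite parts. The rules of $\mathrm{LK}_{\mu\tilde\mu}$ ([4]; [8, Table 1]) are exactly the following.

- **(Ax)** $s\rhd a$, if $a\in s$.
- **(μ)** From $s,\bar a\rhd\bullet$ infer $s\rhd a$. This covers both $\mu$ and $\tilde\mu$.
- **(Cut)** From $s\rhd a$ and $s\rhd\bar a$ infer $s\rhd\bullet$.
- **(All)** For conjunctive $a$: from $s\rhd b$ for all parts $b$ of $a$, infer $s\rhd a$. For a quantifier there is just one premise, in which $t$ is a variable not free in $s$ or $a$ (the *eigenvariable*).
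- **(Some)** For disjunctive $a$ not of the form $+(B\to C)$: from $s\rhd b$ for some part $b$ of $a$, infer $s\rhd a$.
- **(→R)** From $s,+B\rhd +C$ infer $s\rhd +(B\to C)$.

In this calculus, contraction is a cut against an axiom. Accordingly, a derivation is called *cut-free* if in every (Cut) one premise is an axiom and the other does not end with (μ).

The wording in [8] is "a cut between an axiom and an introduction rule". Cuts between two axioms are used there too, and are needed to derive $X\vdash X$. Our proofs also hold unchanged if every cut against an axiom is allowed.

### Models

A *classical Kripke model* consists of:

- an inhabited poset $(K,\le)$ of worlds;
- domains $D(w)$ that increase with $w$, whose elements may occur in sentences as parameters;
- an upward closed set (*upset*) $E\subseteq K$ of *exploding* worlds;
- for each atomic sentence $X$, an upset $S(X)$ of worlds that *strongly refute* $X$, whose domains contain the parameters of $X$.

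As is implicit in [8], a closed term with parameters in $D(w)$ is identified with its value, an element of $D(w)$.

For $Y\subseteq K$ put
$$Y^\perp=\{w:\text{ every } v\ge w \text{ that lies in } Y \text{ lies in } E\}.$$
The sets of worlds that *force* and that *refute* a sentence $A$ are, respectively,
$$[\![+A]\!]=S(A)^\perp\qquad\text{and}\qquad [\![-A]\!]=S(A)^{\perp\perp}.$$
Here $S$ is extended to compound sentences by recursion:
$$
\begin{aligned}
S(\top)&=\emptyset, \qquad S(\bot)=K,\\
S(B\wedge C)&=[\![-B]\!]\cup[\![-C]\!],\\
S(B\vee C)&=[\![-B]\!]\cap[\![-C]\!],\\
S(B\to C)&=[\![+B]\!]\cap[\![-C]\!],\\
S(\forall x\,B(x))&=\{w: w\in[\![-B(d)]\!]\text{ for some }d\in D(w)\},\\
S(\exists x\,B(x))&=\{w: v\in[\![-B(d)]\!]\text{ for all }v\ge w,\ d\in D(v)\}.
\end{aligned}
$$
We apply these clauses at all worlds. Since they only look upward, they agree with [8] at each world whose domain contains the parameters of the sentence.

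### The universal model

Let
$$P(e)=\{s:\ s\rhd e\text{ has a cut-free derivation}\}.$$
The worlds of $\mathcal U$ are the contexts $s$, ordered by inclusion. Every domain is the set of closed terms, and
$$E=P(\bullet),\qquad S(X)=P(-X).$$
These are upsets by the following routine lemma, with $\theta$ the identity.

**Lemma 1 (weakening and renaming).** Let the substitution $\theta$ replace finitely many variables and constants by variables. If $s\in P(e)$ and $s\theta\subseteq s'$, then $s'\in P(e\theta)$.

*Proof.* By induction on the derivation, for all $\theta$ and $s'$, we build a derivation with the same tree of rules. It is therefore cut-free.

At an inference with eigenvariable $y$, first redefine $\theta(y)$ to be a variable not free in $s'$ or $e\theta$. This changes neither $s\theta$ nor $e\theta$. Then, in every case, apply the induction hypothesis to the premises and reapply the rule. For (μ) and (→R), the context used for the premise is $s'$ together with the $\theta$-image of the added formula. ∎

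## 3. Two identities

Work first in an arbitrary model. By definition, $Y^\perp$ is an upset, $Y\cap Y^\perp\subseteq E$, and $\perp$ reverses inclusions. For an upset $Y$ we have
$$Y\subseteq Y^{\perp\perp}\qquad\text{and}\qquad Y^{\perp\perp\perp}=Y^\perp. \tag{1}$$
Indeed, if $w\in Y$ and $v\ge w$ lies in $Y^\perp$, then $v\in Y\cap Y^\perp\subseteq E$. This proves the inclusion. The equality follows by applying $\perp$ to the inclusion, and by applying the inclusion to $Y^\perp$.

Every $[\![a]\!]$ has the form $Y^\perp$, so it is an upset. By the defining clauses, so is every $S(A)$. Hence (1) gives, for both signs,
$$[\![\bar a]\!]=[\![a]\!]^\perp. \tag{2}$$

Let $a$ be a compound signed sentence. Its *parts at $w$* are the parts in the table, with $t$ ranging over $D(w)$. Define an upset $I(a)$ by
$$
I(a)=\begin{cases}
\{w:\ v\in[\![b]\!]\text{ for all }v\ge w\text{ and all parts }b\text{ of }a\text{ at }v\}&\text{if $a$ is conjunctive},\\
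\{w:\ w\in[\![b]\!]\text{ for some part }b\text{ of }a\text{ at }w\}&\text{if $a$ is disjunctive}.
\end{cases}
$$
Since each $[\![b]\!]$ is an upset, the seven clauses for $S$ say exactly that $S(A)=I(-A)$.

**Lemma 2.** In every model, $[\![a]\!]=I(a)^{\perp\perp}$ for every compound signed sentence $a$.

*Proof.* For $a=-A$ this is the definition. For $a=+A$ we must show that $I(-A)^\perp=I(+A)^{\perp\perp}$.

Let $\alpha$ be the conjunctive one of $+A$ and $-A$. By (2), $w\in I(\alpha)$ means:

> if $u\ge v\ge w$, $\ b$ is a part of $\alpha$ at $v$, and $u\in[\![\bar b]\!]$, then $u\in E$.

A part at $v$ is also a part at $u$, so this condition is equivalent to its special case $v=u$. That case says $w\in I(\bar\alpha)^\perp$. Thus $I(\alpha)=I(\bar\alpha)^\perp$. Applying $\perp$ once and twice, and using (1), gives
$$I(\alpha)^\perp=I(\bar\alpha)^{\perp\perp}\qquad\text{and}\qquad I(\bar\alpha)^\perp=I(\alpha)^{\perp\perp}.$$
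One of these is the required equality. ∎

Now work in $\mathcal U$. For a signed sentence $a$, let $\langle a\rangle$ be the upset $\{s:a\in s\}$.

**Lemma 3.** $P(a)=\langle\bar a\rangle^\perp$. In particular, $P(a)^{\perp\perp}=P(a)$.

*Proof.* If $s\in\langle\bar a\rangle^\perp$, then the world $s,\bar a$ explodes, and (μ) gives $s\in P(a)$.

Conversely, let $s\in P(a)$ and let $s'\supseteq s$ contain $\bar a$. By Lemma 1, $s'\rhd a$ has a cut-free derivation. If it ends with (μ), its premise is $s'\rhd\bullet$. Otherwise we may cut it against the axiom $s'\rhd\bar a$. In both cases $s'$ explodes.

The last assertion follows from (1). ∎

## 4. Proof of the theorem

### (a) Cut-free completeness for $\mathcal U$

We prove
$$[\![a]\!]\subseteq P(a) \tag{3}$$
for all signed sentences $a$, by induction on the number of logical symbols.

*Atoms.* By Lemma 3, $[\![-X]\!]=P(-X)^{\perp\perp}=P(-X)$. By (Ax), $\langle -X\rangle\subseteq P(-X)$, and so
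$$[\![+X]\!]=P(-X)^\perp\subseteq\langle -X\rangle^\perp=P(+X).$$

*Compound sentences.* It suffices to show $I(a)\subseteq P(a)$, because Lemmas 2 and 3 then give
$$[\![a]\!]=I(a)^{\perp\perp}\subseteq P(a)^{\perp\perp}=P(a).$$
Let $s\in I(a)$. By the induction hypothesis, $s\in P(b)$ for all closed parts $b$ if $a$ is conjunctive, and for some closed part $b$ if $a$ is disjunctive. Rule (All) or (Some) now gives $s\in P(a)$, with two syntactic points to check.

- For a quantifier, (All) needs an eigenvariable. Take the part in which $t$ is a constant not occurring in $s$ or $a$, and rename that constant to a fresh variable by Lemma 1.
- For $a=+(B\to C)$, the rule (Some) is not primitive, but it is admissible. If $s\in P(+C)$, weaken to get $s,+B\rhd+C$. If $s\in P(-B)=\langle+B\rangle^\perp$, then $s,+B,-C$ explodes, and (μ) gives $s,+B\rhd+C$. In both cases apply (→R). ∎

### (b) Reflection

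By (1), Lemma 3, (3) and (2), in that order,
$$\langle a\rangle\subseteq\langle a\rangle^{\perp\perp}=P(\bar a)^\perp\subseteq[\![\bar a]\!]^\perp=[\![a]\!].\qquad ∎$$

### (c) Completeness

By (b), the hypothesis applies to the world $(\Gamma,\Delta)$ of $\mathcal U$. So that world forces $A$, and (a) applies. ∎

### (d) Soundness

Put $[\![\bullet]\!]=E$. We prove the following by induction on a derivation of $s\rhd e$: for every world $w$ and every assignment $\rho$ of the variables in $D(w)$, if $w\in[\![b\rho]\!]$ for all $b\in s$, then $w\in[\![e\rho]\!]$. The hypothesis on $w$ passes to every $v\ge w$. We omit $\rho$ from the notation.

- **(Ax)** This is immediate.
- **(Cut)** By (2), $[\![a]\!]\cap[\![\bar a]\!]\subseteq E$.
- **(μ)** By the induction hypothesis, every $v\ge w$ in $[\![\bar a]\!]$ explodes. So $w\in[\![\bar a]\!]^\perp=[\![a]\!]$.
- **(All), (Some)** The induction hypothesis gives $w\in I(a)$. For (All), apply it at each $v\ge w$, giving the eigenvariable, if there is one, each value in $D(v)$. For (Some), apply it at $w$; a witnessing term has its value in $D(w)$. Finally, $I(a)\subseteq[\![a]\!]$ by (1) and Lemma 2.
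- **(→R)** Let $v\ge w$ lie in $S(B\to C)=[\![+B]\!]\cap[\![-C]\!]$. The induction hypothesis gives $v\in[\![+C]\!]$, so $v$ explodes. Hence $w\in S(B\to C)^\perp=[\![+(B\to C)]\!]$. ∎

### (e) Cut elimination

By (b) and (d), the world $(\Gamma,\Delta)$ of $\mathcal U$ explodes. By definition, this means that $\Gamma\vdash\Delta$ has a cut-free derivation. ∎

All the arguments are constructive. Each case distinction is on a piece of syntax or on a disjunction already given, and we never decide whether a world explodes.

## 5. Comparison with the original proof

| In the proof of (a) | Ilik–Lee–Herbelin [8] | This paper |
|---|---|---|
| Semantic facts about connectives | two five-part lemmas (Lemmas 5 and 7) | one identity (Lemma 2) |
| Induction | twelve written cases, besides $\top$ and $\bot$ | atoms and one uniform step |
| Worlds where the induction hypothesis is used | extensions of specially chosen larger worlds, in most cases | only the given world |
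| Reflection | instances proved inside seven cases | not used; a one-line consequence |
| Cuts against axioms | constructed in seven cases | constructed once, in Lemma 3 |

The saving does not depend on the signed notation. If the uniform step is written out connective by connective, each case is vacuous or is one application of the corresponding introduction rule, apart from the two syntactic points checked in (a).

## References

1. T. Arai, *Cut-eliminability in second order logic calculi*, arXiv:1701.00929.
2. J. Avigad, *Algebraic proofs of cut elimination*, J. Log. Algebr. Program. 49 (2001), 15–30.
3. C. Coquand, *From semantics to rules: a machine assisted analysis*, CSL 1993, LNCS 832.
4. P.-L. Curien and H. Herbelin, *The duality of computation*, ICFP 2000, 233–243.
5. J.-Y. Girard, *Linear logic*, Theoret. Comput. Sci. 50 (1987), 1–102.
6. H. Herbelin and G. Lee, *Forcing-based cut-elimination for Gentzen-style intuitionistic sequent calculus*, WoLLIC 2009, LNCS 5514.
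7. D. Ilik, *Continuation-passing style models complete for intuitionistic logic*, arXiv:1102.1061.
8. D. Ilik, G. Lee and H. Herbelin, *Kripke models for classical logic*, Ann. Pure Appl. Logic 161 (2010), 1367–1378; arXiv:0904.0071.
9. M. Okada, *A uniform semantic proof for cut-elimination and completeness of various first and higher order logics*, Theoret. Comput. Sci. 281 (2002), 471–498.
10. R. M. Smullyan, *First-Order Logic*, Springer, 1968.
11. J. Suzuki, C. Grellois and K. Sano, *Phase semantic cut-elimination for intuitionistic linear logic with least and greatest fixed points*, arXiv:2607.20187.
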